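\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\tM}{\widetilde M}
\newcommand{\tF}{\widetilde F}

\begin{document}

\title{On rigid isotopies of simple plane sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Degtyarev's theorem that the equisingular
deformation class of a plane sextic with simple singularities is the same
as its class up to diffeomorphisms of the plane holomorphic near the
singular points. The description of the moduli space, on which the earlier
proofs rest, is replaced by a count of parameters and Stokes' formula. In
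particular, the surjectivity of the period map is not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and principal results}
A reduced complex sextic $C\subset\PP^2$ is called \emph{simple} if all its
singular points are of types $\mathbf A$, $\mathbf D$, $\mathbf E$. A
\emph{rigid isotopy} is a path in the space of sextics along which the
number and types of the singular points do not change. It has been known
since O.~Zariski~\cite{Zariski} that sextics with the same singularities
need not be rigidly isotopic. A.~Degtyarev showed that the missing
information is contained in the smooth topology of the pair $(\PP^2,C)$.
Following him, call a diffeomorphism $(\PP^2,C_1)\to(\PP^2,C_2)$
\emph{regular} if it is holomorphic near every singular point of~$C_1$.

\begin{theorem}[see {\cite[Theorem 1.1.1]{Degtyarev}}]\label{main}
For simple sextics $C_1$ and $C_2$, the following are equivalent:
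\begin{enumerate}
\item $C_1$ is rigidly isotopic to $C_2$;
\item there is a regular diffeomorphism $(\PP^2,C_1)\to(\PP^2,C_2)$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof, which is completed in
Section~\ref{S.proof}.

The original proof of $(2)\Rightarrow(1)$ has two steps. First, the
diffeomorphism is lifted to the covering $K3$-surfaces, and Donaldson's
theorem is used to identify their period domains. We keep this step. In the
second and principal step, the two periods are joined by a path, and a
family of sextics is constructed over this path. The construction requires
the surjectivity of the period map, T.~Urabe's criterion~\cite{Urabe} for a
class to define a double plane, a choice of K\"ahler cones by Vinberg's
algorithm, a description of the hyperplanes that the path must avoid, and
the fine period space of marked K\"ahler $K3$-surfaces~\cite{Beauville}. The
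recent proof of this step by C.~Yu, Z.~Zheng, and
Y.~Zhong~\cite[\S3.3]{YZZ} uses local deformations instead of the fine
period space, but follows the same plan.

We use none of these tools, because we construct no curves. Each of $C_1$,
$C_2$ already lies in an algebraic equisingular family with at least
$19-\mu$ moduli, where $\mu$ is the total Milnor number, and $19-\mu$ is the
dimension of the period domain. By the Torelli theorem, the periods of each
family cover an open set. Stokes' formula then forces them to be dense.
Hence the two families have a period in common and therefore, up to a
projective transformation, a curve in common.

The deep facts about $K3$-surfaces that remain are the Torelli theorem and
Donaldson's theorem, both stated in Section~\ref{S.K3} and both needed in
the original proof as well. The one general tool that we add is the
existence of a normal crossing compactification.

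\begin{remark}
The ingredients have well-known sources. Deducing irreducibility from an
injective and dominant period map is the classical argument for the moduli
of polarized $K3$-surfaces, see~\cite[Chapter~6]{Huybrechts}. For period
maps, the density statement (Proposition~\ref{density}) also follows from
the much stronger theorems of P.~Griffiths~\cite[\S9]{Griffiths} or
A.~Borel~\cite{Borel}; the algebraicity of the period map of an equisingular
family of sextics is noted in~\cite[\S3.1]{YZZ}. We prove the density
directly, by the standard estimate for forms of Poincar\'e growth,
cf.~D.~Mumford~\cite[\S1]{Mumford}. Lemma~\ref{injective} is the usual
application of the Torelli theorem, cf.~\cite[\S3.2]{YZZ}.
\end{remark}

\subsection{Contents of the paper}
In \S\ref{SS.maps}, we prove the density statement, which does not involve
sextics. In \S\ref{SS.sextics}, we count parameters, apply this statement to
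the period map, and deduce Theorem~\ref{main}. Section~\ref{S.diffeo}
supplies the details of two steps that are only stated in~\cite{Degtyarev}:
the implication $(1)\Rightarrow(2)$ and the smooth lifting of a regular
diffeomorphism.

\section{Equivariant holomorphic maps}\label{SS.maps}

\subsection{Stokes' formula}
Throughout this section, $D\subset\C^n$ is a bounded homogeneous domain with
its Bergman metric, and $\Gamma$ is a group of automorphisms of~$D$ acting
properly discontinuously. Further, $M$ is a smooth connected
quasi-projective variety of dimension $m\ge n$ with universal
covering~$\tM$, and
\[
p\colon\tM\to D
\]
is a holomorphic map, equivariant with respect to a surjection
$\pi_1(M)\to\Gamma$. Thus, $\Gamma$-invariant forms on~$D$ pull back to
forms on~$M$.

By Hironaka's theorem~\cite{Hironaka}, $M$ is the complement of a normal
crossing divisor~$Z$ in a smooth projective variety~$\bar M$. Fix a K\"ahler
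form $\Omega$ on~$\bar M$.

\begin{lemma}\label{stokes}
Let $n\ge1$, and let $\alpha$ be a $\Gamma$-invariant $(2n-1)$-form on~$D$
such that $\alpha$ and $d\alpha$ are bounded. Then
$\int_M p^*(d\alpha)\wedge\Omega^{m-n}=0$.
\end{lemma}

\begin{proof}
The integrand is $d\beta$, where $\beta=p^*\alpha\wedge\Omega^{m-n}$. Take a
finite partition of unity on~$\bar M$ each of whose members~$\theta$ has
compact support in a unit coordinate polydisc~$\Delta^m$ where
$Z\subset\{z_1\cdots z_m=0\}$. It suffices to show that $d(\theta\beta)$ is
integrable over $(\Delta^*)^m$, with integral zero.

Give $(\Delta^*)^m$ the Poincar\'e metric
$\sum_k|dz_k|^2/(|z_k|\log|z_k|)^2$. Its universal covering is a polydisc
with an invariant metric, and $p$ induces a holomorphic map from this
polydisc to~$D$. The differential of such a map is uniformly bounded.
Indeed, both spaces are homogeneous, so it is enough to bound the
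differential at~$0$ of the maps taking $0$ to a fixed point of~$D$; as $D$
is bounded, Cauchy's inequality does this. The forms $\Omega$ and $d\theta$
are also bounded on the support of~$\theta$, since the Poincar\'e metric
dominates the Euclidean one. Hence $\theta\beta$ and $d(\theta\beta)$ are
bounded.

A punctured disc $0<|z|\le r<1$ has finite Poincar\'e area, so
$d(\theta\beta)$ is integrable. The circle $|z|=\epsilon$ has length
$2\pi/\lvert\log\epsilon\rvert$, so, by Stokes' formula, the integral of
$d(\theta\beta)$ over the region $\min_k|z_k|\ge\epsilon$ is
$O(1/\lvert\log\epsilon\rvert)$. It remains to let $\epsilon\to0$.
\end{proof}

\subsection{Density of the image}

\begin{proposition}\label{density}
If $p$ is a submersion at some point $x\in\tM$, then $p(\tM)$ is dense
in~$D$.
\end{proposition}

\begin{proof}
Suppose that $p(\tM)$ misses a nonempty open set~$U$; then $n\ge1$. Choose
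nonnegative compactly supported $2n$-forms $\eta_+$, $\eta_-$ on~$D$, each
of integral~$1$, so that $\eta_+$ is positive at~$p(x)$ and $\eta_-$ is
supported in~$U$. Since $D$ is connected, $\eta_+-\eta_-=d\alpha_0$ for a
form $\alpha_0$ with compact support~$K$. The sum
\[
\alpha=\sum_{\gamma\in\Gamma}\gamma^*\alpha_0
\]
is locally finite. The norms of $\alpha$ and $d\alpha$ are continuous
$\Gamma$-invariant functions vanishing outside $\Gamma K$; hence, they are
bounded.

The set $p(\tM)$ is $\Gamma$-invariant and misses~$U$, so all the forms
$\gamma^*\eta_-$ vanish on it. Therefore,
\[
p^*(d\alpha)\wedge\Omega^{m-n}
=\sum_{\gamma\in\Gamma}(\gamma\circ p)^*\eta_+\wedge\Omega^{m-n}.
\]
Each term is nonnegative, as $\gamma\circ p$ is holomorphic, and the term
with $\gamma=1$ is positive at~$x$. This contradicts Lemma~\ref{stokes}.
\end{proof}

\section{Families of sextics}\label{SS.sextics}

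\subsection{Equisingular strata}\label{S.strata}
Let $V\cong\C^{28}$ be the space of ternary forms of degree six. Denote by
$\cS_\mu\subset V$ the set of equations of simple sextics of total Milnor
number~$\mu$. The following lemma is standard.

\begin{lemma}\label{strata}
The set $\cS_\mu$ is Zariski locally closed, and its irreducible components
have dimension at least $28-\mu$. As $F$ varies in a small open subset
of~$\cS_\mu$, the singular points of the curve $F=0$ have neighborhoods with
coordinates $(x,y)$, depending holomorphically on~$F$, in which $F$ is a
unit times a fixed normal form $g(x,y)$.
\end{lemma}

\begin{proof}
A reduced sextic is not simple if and only if, in affine coordinates adapted
to some flag in~$\PP^2$, its equation lies in $(x,y)^4$ or $(x^2,y)^3$,
see~\cite[II.8]{BHPV}. Since the flag variety is complete, simple sextics
form a Zariski open set. On this set, $\mu$ equals the total Tjurina number,
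i.e., the length of the finite scheme $\{dF=0\}\subset\PP^2$. This length is
upper semicontinuous, so $\cS_\mu$ is locally closed.

Let $F_0\in\cS_\mu$, and let $P$ be a singular point of the curve $F_0=0$,
with Milnor number~$k$. Its normal form~$g$ is weighted homogeneous of
weight~$1$, and $\C[x,y]/(g_x,g_y)$ has a basis of monomials $q_1,\dots,q_k$
of weights $\nu_j<1$. The deformation $G=g+\sum\lambda_jq_j$ is versal,
see~\cite[II.1]{GLS}. This means that, near~$P$, each $F\in V$ close
to~$F_0$ is a unit times~$G$, where the unit, the coordinates $(x,y)$, and
the parameter $\lambda=\lambda_P(F)\in\C^k$ depend holomorphically on~$F$,
and $\lambda_P(F_0)=0$.

By induction on the weight, the $q_j$ span $\C[x,y]/(G,G_x,G_y)$. In this
algebra, Euler's identity gives the relation $\sum(1-\nu_j)\lambda_jq_j=0$.
Thus, the total Tjurina number of the curve $G=0$ is less than~$k$ unless
$\lambda=0$. For $F$ close to~$F_0$, all singular points lie near the
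points~$P$. It follows that $\cS_\mu$ is given near~$F_0$ by the vanishing
of all $\lambda_P(F)$. These are $\mu$ scalar equations, and both remaining
assertions follow.
\end{proof}

In particular, two simple sextics are rigidly isotopic if and only if their
equations lie in the same connected component of some~$\cS_\mu$.

\subsection{The covering $K3$-surfaces}\label{S.K3}
Let $C=\{F=0\}$, $F\in\cS_\mu$. The double plane $w^2=F$ in the total space
of $\cO(3)$ has only rational double points, and its minimal resolution
$X=X_F$ is a $K3$-surface. Put $L=H^2(X;\Z)$. Let $h\in L$ be the pull-back
of the class of a line, and let $\sigma\subset L$ be the set of the classes
of the $\mu$ exceptional curves. An isometry between the lattices $L$ of two
sextics is called \emph{admissible} if it respects $h$ and the set~$\sigma$.

The lattice $L$ has signature $(3,19)$, one has $h^2=2$, and $\sigma$ is a
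basis of a negative definite sublattice of~$h^\perp$. Hence the orthogonal
complement $N$ of $\sigma\cup\{h\}$ has signature $(2,19-\mu)$. The manifold
\[
\bigl\{[\omega]\in\PP(N\otimes\C)\bigm|
\omega^2=0,\ \omega\cdot\bar\omega>0\bigr\}
\]
has two components, distinguished by the orientation of the positive
definite plane $(\operatorname{Re}\omega,\operatorname{Im}\omega)$.
(Orientations of maximal positive definite subspaces are compared by
orthogonal projection.) The \emph{period domain} $D$ of~$C$ is the component
containing $H^{2,0}(X)$. It is isomorphic to a bounded symmetric domain of
dimension $19-\mu$, and the isometries of~$N$ preserving~$D$ act on it
properly discontinuously, see~\cite[Chapter~6]{Huybrechts}.

Let $\rho$ be the rational combination of the elements of~$\sigma$ such that
$\rho\cdot e=1$ for all $e\in\sigma$. It is relatively ample for
$X\to\PP^2$, so the class
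\[
\kappa=kh+\rho
\]
is ample for $k\gg0$. When two sextics are compared, we use the same~$k$ for
both. Then every admissible isometry respects~$\kappa$.

We quote two theorems. In both, $X_1$ and $X_2$ are projective $K3$-surfaces
with nonzero holomorphic $2$-forms $\omega_i$ and ample classes~$\kappa_i$.

\begin{theorem}[Torelli theorem, see \cite{PS} or
{\cite[Chapter 7]{Huybrechts}}]\label{torelli}
An isometry $H^2(X_2;\Z)\to H^2(X_1;\Z)$ taking $\C\omega_2$ to $\C\omega_1$
and $\kappa_2$ to $\kappa_1$ is induced by an isomorphism $X_1\to X_2$.
\end{theorem}

\begin{theorem}[see S.~K.~Donaldson \cite{Donaldson}]\label{donaldson}
Orient the maximal positive definite subspaces of $H^2(X_i;\R)$ by the frame
$(\operatorname{Re}\omega_i,\operatorname{Im}\omega_i,\kappa_i)$. Then the
isometry induced by an orientation preserving diffeomorphism $X_1\to X_2$
respects these orientations.
\end{theorem}

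\begin{lemma}\label{injective}
If an admissible isometry $L_2\to L_1$ takes $H^{2,0}(X_2)$ to
$H^{2,0}(X_1)$, then the corresponding sextics $C_1$, $C_2$ are projectively
equivalent.
\end{lemma}

\begin{proof}
The isometry respects~$\kappa$, so it is induced by an isomorphism
$X_1\to X_2$, which respects~$h$. Since
$H^0(X_i,h)=H^0(\PP^2,\cO(1)\oplus\cO(-2))=H^0(\PP^2,\cO(1))$, the
projection $X_i\to\PP^2$ is given by the complete linear system~$|h|$. Hence
the isomorphism covers a projective transformation. This transformation
takes $C_1$ to~$C_2$, as $C_i$ is the set of points with connected fiber.
\end{proof}

\subsection{Periods}\label{S.periods}
Let $M$ be the smooth locus of an irreducible component of~$\cS_\mu$. Fix a
base point in~$M$, with lattice $L$ and period domain~$D$.

By Lemma~\ref{strata}, near each singular point the family of double planes
$w^2=F$, $F\in M$, is the product of the surface $w^2=g(x,y)$ and an open
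subset of~$M$ (the unit is absorbed by rescaling~$w$). A rational double
point is minimally resolved by repeatedly blowing up singular points. So, by
repeatedly blowing up the singular locus of the total space, we obtain a
smooth proper family over~$M$ with fibers~$X_F$, in which $h$ and the
set~$\sigma$ are locally constant.

For a point $\tF\in\tM$ over~$F$, parallel transport gives an admissible
isometry $\psi_{\tF}\colon H^2(X_F;\Z)\to L$. The \emph{period map}
\[
p\colon\tM\to D,\qquad \tF\mapsto\psi_{\tF}\bigl(H^{2,0}(X_F)\bigr),
\]
is holomorphic and equivariant with respect to the monodromy,
see~\cite[Chapter~6]{Huybrechts}. It takes values in~$D$, and the monodromy
preserves~$D$, because $\tM$ is connected.

\begin{proposition}\label{periods}
The image of $p$ has nonempty interior and is dense in~$D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{injective}, each fiber of~$p$ projects into a single
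$GL_3(\C)$-orbit in~$V$, and so has dimension at most~$9$. By
Lemma~\ref{strata}, the generic rank of~$p$ is at least
\[
(28-\mu)-9=19-\mu=\dim D.
\]
Thus $p$ is a submersion at some point, and Proposition~\ref{density}
applies, with $\Gamma$ the monodromy group.
\end{proof}

\subsection{Regular diffeomorphisms}\label{S.diffeo}
The singular points of a curve are exactly the points where it is not a
smooth submanifold, so they are preserved by any diffeomorphism of pairs.
Hence regular diffeomorphisms preserve~$\mu$, and their compositions and
inverses are regular.

\begin{lemma}\label{isotopy}
Rigidly isotopic simple sextics are related by a regular diffeomorphism.
\end{lemma}

\begin{proof}
Two points of a connected algebraic set are joined by a piecewise smooth
path. So it suffices to consider a smooth path $F_t$, $t\in[0,1]$, in a
small open subset of~$\cS_\mu$ as in Lemma~\ref{strata}. Lift
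$\partial/\partial t$ to a vector field on $\PP^2\times[0,1]$ tangent to the
set $\{F_t=0\}$, as follows. Near the singular points, take the lift that
keeps the coordinates $(x,y)$ of Lemma~\ref{strata} constant. Elsewhere,
local lifts exist by the implicit function theorem. Patch these by a
partition of unity, without changing the field near the singular points. The
time one flow is a regular diffeomorphism.
\end{proof}

The obvious lift of a diffeomorphism to the double planes need not be
differentiable along the ramification curve. This is the reason for the
deformation in the next proof.

\begin{lemma}\label{lift}
Let $f\colon(\PP^2,C_1)\to(\PP^2,C_2)$ be a regular diffeomorphism between
simple sextics with $\mu>0$. Then there is an admissible isometry
$\varphi\colon L_2\to L_1$ such that $\varphi(D_2)=D_1$.
\end{lemma}

\begin{proof}
Regard the equations $F_i$ as sections of~$\cO(6)$. Put $E=f^*\cO(3)$, and
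let $s=f^*F_2$, a smooth section of~$E^2$. We claim that
\[
s=aF_1+b\bar F_1,\qquad |a|>|b|,
\]
for some smooth bundle maps $a\colon\cO(6)\to E^2$ and
$b\colon\overline{\cO(6)}\to E^2$, with $a$ holomorphic and $b=0$ near the
singular points of~$C_1$.

First, argue locally. Off~$C_1$, and near its singular points, take
$a=s/F_1$ and $b=0$. Near a smooth point of~$C_1$, Hadamard's lemma provides
$a$ and~$b$. Their values on~$C_1$ are determined by
$ds=a\,dF_1+b\,d\bar F_1$, and $|a|\ne|b|$ there because $ds$ has real
rank~$2$. As $\mu>0$, every irreducible component of~$C_1$ passes through a
singular point, near which $b=0$; so $|a|>|b|$ along all of~$C_1$. Now patch
the local solutions by a partition of unity. The inequality survives:
on~$C_1$ the solutions agree, and off~$C_1$ it reads $|a|>|a-s/F_1|$, which
is a convex condition on~$a$. This proves the claim.

The sections $s_t=aF_1+tb\bar F_1$, $t\in[0,1]$, vanish exactly on~$C_1$.
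They are transversal to zero at its smooth points, and are holomorphic and
independent of~$t$ near its singular points. Therefore, after resolving the
rational double points, the surfaces $\{w\in E\mid w^2=s_t\}$ form a smooth
proper family over $[0,1]$, which is a product near the exceptional curves.
The fiber over~$1$ is identified with~$X_2$ by~$f$. The fiber over~$0$ is
identified with~$X_1$ by a square root $\cO(3)\to E$ of the isomorphism~$a$,
which exists since $\PP^2$ is simply connected. This square root also shows
that $f^*$ fixes the class of a line.

Ehresmann's theorem now gives a diffeomorphism $X_1\to X_2$ that is
holomorphic near the exceptional curves, hence orientation preserving, and
induces an admissible isometry~$\varphi$. One has
$\varphi(\kappa_2)=\kappa_1$ and $\kappa_i\perp N_i$. So
Theorem~\ref{donaldson} says that the planes defined by $\varphi(\omega_2)$
and~$\omega_1$ in $N_1\otimes\R$ are coherently oriented, i.e.,
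$\varphi(D_2)=D_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S.proof}
The implication $(1)\Rightarrow(2)$ is Lemma~\ref{isotopy}. Assume~(2). Then
the equations of $C_1$ and $C_2$ lie in the same~$\cS_\mu$. The set $\cS_0$
is the complement of a hypersurface and hence connected, so we may assume
that $\mu>0$.

Let $M_i$ be the smooth locus of an irreducible component of~$\cS_\mu$
containing an equation of~$C_i$. By Lemma~\ref{isotopy}, we may move $C_i$
by a rigid isotopy so that its equation lies in~$M_i$; take it for the base
point. Let $p_i\colon\tM_i\to D_i$ be the period maps, and let $\varphi$ be
given by Lemma~\ref{lift}.

By Proposition~\ref{periods}, the set $p_1(\tM_1)$ is dense in~$D_1$, and
the set $\varphi(p_2(\tM_2))\subset D_1$ has nonempty interior. Hence
$p_1(\tF_1)=\varphi(p_2(\tF_2))$ for some $\tF_i\in\tM_i$. Let $C_i'$ be the
sextic corresponding to~$\tF_i$; it is rigidly isotopic to~$C_i$.
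Lemma~\ref{injective}, applied to
$\psi_{\tF_1}^{-1}\circ\varphi\circ\psi_{\tF_2}$, shows that $C_1'$ and
$C_2'$ are projectively equivalent. Since $PGL_3(\C)$ is connected, they are
rigidly isotopic, and so are $C_1$ and~$C_2$. \qed

\subsection{Concluding remarks}
The quadruple $(L,h,\sigma,D)$ is the \emph{oriented homological type}
of~\cite{Degtyarev}. For $\mu>0$, it is a rigid isotopy invariant by
Lemmas~\ref{isotopy} and~\ref{lift}, and the argument of
Section~\ref{S.proof} shows that it is a complete one. We do not recover the
other half of the classification in~\cite{Degtyarev}, which tells what
quadruples are realized by sextics. That half does rely on the surjectivity
of the period map, but Theorem~\ref{main} does not depend on it.

\end{document}
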